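\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathbf S}
\newcommand{\1}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\hh}{\mathfrak h}
\newcommand{\sH}{\mathsf H}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dv}{div}
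\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Necessary and sufficient trace class conditions]{Necessary and sufficient trace class conditions for functions of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Pushnitski proved that, under certain $L^p$ conditions on $V$, the operator $f(-\Delta+V)-f(-\Delta)$ in $L^2(\R^d)$ is trace class for all $f$ in the Besov class $B^1_{1,1}$ with compact support in $(0,\infty)$. We characterise the potentials for which this conclusion holds, assuming only the usual form bound on $V_-$, and we give a two-sided estimate for the trace norm. For $d\geq3$ the support of $f$ may contain the threshold. We also show that the Besov condition is necessary: for short range $V$ at every energy where scattering is non-trivial, and for $V$ of one sign and $d\geq2$ at every positive energy. The upper bound does not use a limiting absorption principle for $-\Delta+V$.
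\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Setting of the problem}

Let $H_0=-\Delta$ and $H=-\Delta+V$ in $L^2(\R^d)$, $d\geq1$. We ask for which $V$ and $f$ the operator
$$
D(f)=f(H)-f(H_0)
$$
belongs to the trace class $\Sch_1$. Our only standing assumption is that $V\in L^1_{\rm loc}(\R^d)$ is real and that, for some $0\leq a<1$ and $b\geq0$,
\begin{equation}\label{form}
\int V_-|u|^2\,dx\leq a\norm{\nabla u}_{L^2}^2+b\norm{u}_{L^2}^2,\qquad u\in H^1(\R^d).
\end{equation}
The operator $H$ is then defined by its quadratic form on $\cQ=\{u\in H^1: V_+^{1/2}u\in L^2\}$.

For an arbitrary pair of self-adjoint operators with trace class difference, Peller \cite{Pe1} showed that $f\in B^1_{\infty,1}(\R)$ is sufficient. Frank and Pushnitski \cite[Theorem 1.2]{FP1} discovered that Schr\"odinger operators admit much rougher functions. They proved that $D(f)\in\Sch_1$ for all $f\in B^1_{1,1}(\R)$ with compact support in $(0,\infty)$, and for
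\begin{equation}\label{riesz}
f(\lambda)=(\lambda-\mu)_-^\gamma,\qquad \gamma>0,\quad\mu>0,
\end{equation}
provided that
\begin{equation}\label{FP}
V\in
\begin{cases}
L^1, & d=1,\\
L^1\cap L^q\ \text{for some } q>1, & d=2,\\
L^1\cap L^{3/2}, & d=3,\\
\ell^1(L^2)\cap L^{d/2}, & d\geq4.
\end{cases}
\end{equation}
The functions \eqref{riesz} occur in Lieb--Thirring inequalities at positive density. In \cite{FP2,FP3} the same authors treated the Schatten classes $\Sch_p$ and $f\in B^{1/p}_{p,p}(\R)$, under pointwise bounds on $V$. For $p=1$ this does not enlarge the class \eqref{FP}.

These results rest on the limiting absorption principle for $H$. Consequently the threshold $\lambda=0$ is excluded, and the constants depend on $V$ in an unspecified way. The Besov condition is shown in \cite{FP2} to be sharp for certain model operators. For Schr\"odinger operators, \cite{FP3} expresses the belief that the assumptions on $f$ and on the decay of $V$ are optimal, and leaves this open.

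\subsection{Main results}

Put
$$
E=b+1,\qquad A=(H+E)^{-1},\qquad A_0=(H_0+E)^{-1}.
$$
The operator $A$ extends to a bounded map from the dual space $\cQ^*$ to $\cQ$, and $V\psi\in\cQ^*$ for $\psi\in C_0^\infty(\R^d)$. Fix a non-negative $\theta\in C_0^\infty((-1,1)^d)$ whose translates $\theta_n=\theta(\cdot-n)$, $n\in\Z^d$, sum to one. The quantity that decides the problem is
\begin{equation}\label{defV}
[V]=\sum_{n\in\Z^d}\norm{A(\theta_nV)}_{L^2}.
\end{equation}
Let $\Omega_d=\R$ if $d\geq3$ and $\Omega_d=\R\setminus\{0\}$ if $d\leq2$.

\begin{theorem}\label{main}
Let $d\geq1$ and assume \eqref{form}. The following are equivalent.
\begin{enumerate}
\item[(i)] $[V]<\infty$.
\item[(ii)] $D(f)\in\Sch_1$ for all $f\in B^1_{1,1}(\R)$ with compact support in $\Omega_d$.
\item[(iii)] $D(f)\in\Sch_1$ for all $f\in C_0^\infty(\delta)$, for some non-empty open interval $\delta\subset(0,\infty)$.
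\item[(iv)] $D(f)\in\Sch_1$ for one (equivalently, for each) of the functions \eqref{riesz}.
\end{enumerate}
Moreover, if $\Lambda\subset\Omega_d$ is compact and its interior meets $(0,\infty)$, then
\begin{equation}\label{twosided}
c\,[V]\leq\sup\bigl\{\norm{D(f)}_{\Sch_1}:\ \supp f\subset\Lambda,\ \norm{f}_{B^1_{1,1}}\leq1\bigr\}\leq C\,[V],
\end{equation}
where $c,C>0$ depend only on $d,a,b,\theta$ and $\Lambda$.
\end{theorem}

In particular, the finiteness of $[V]$ does not depend on the choice of $\theta$ and $b$. The condition can be made explicit as follows.

\begin{proposition}\label{explicit}
Assume \eqref{form}. The constants below depend only on $d,a,b,\theta$.
\begin{enumerate}
\item[(i)] If $d\leq3$, then $[V]\leq C\norm{V}_{L^1}$.
\item[(ii)] If $d\geq3$, then $[V]\leq C\sum_n\norm{V}_{L^{2d/(d+2)}(n+(0,1)^d)}$.
\item[(iii)] If $\Dom H=H^2(\R^d)$ (for instance, if $V$ is bounded, or if $d\geq5$ and $V\in L^{d/2}$), then $[V]<\infty$ if and only if $\sum_n\norm{\theta_nV}_{H^{-2}}<\infty$.
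\end{enumerate}
\end{proposition}

Thus Theorem~\ref{main} contains \cite[Theorem 1.2]{FP1}. For $d\leq3$, rescaling to $\lambda=1$ also gives the dependence on the energy: if $\lambda>0$, $\lambda\geq b$ and $\supp f\subset[\lambda,2\lambda]$, then
$$
\norm{D(f)}_{\Sch_1}\leq C(d,a)\,\lambda^{d/2-1}\norm{V}_{L^1}\norm{f(\lambda\,\cdot)}_{B^1_{1,1}}.
$$

We turn to the condition on $f$. We call $V$ \emph{short range} if either $|V(x)|\leq C(1+|x|)^{-\rho}$ with $\rho>1$, or $V\in L^q(\R^d)$, where $q=1$ for $d=1$, $1<q\leq3/2$ for $d=2$, and $d/2\leq q\leq(d+1)/2$ for $d\geq3$. This class includes \eqref{FP} and the potentials of \cite{FP3}. For such $V$ the scattering matrix $S(\lambda)$ is defined and continuous for all $\lambda>0$.

\begin{theorem}\label{converse}
Let $V$ be short range, let $1\leq p<\infty$, and let $f$ be a bounded Borel function with $D(f)\in\Sch_p$. If $\lambda_0>0$ and $S(\lambda_0)\neq1$, then $f$ coincides almost everywhere near $\lambda_0$ with a function in $B^{1/p}_{p,p}(\R)$.
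\end{theorem}

For potentials of one sign no energy is exceptional.

\begin{theorem}\label{signed}
Let $d\geq2$, let $V\not\equiv0$ satisfy \eqref{form}, and assume that $V\geq0$ or $V\leq0$. Let $f\not\equiv0$ be continuous with compact support in $(0,\infty)$.
\begin{enumerate}
\item[(i)] If $[V]<\infty$, then $D(f)\in\Sch_1$ if and only if $f\in B^1_{1,1}(\R)$.
\item[(ii)] If $V$ is short range, then $D(f)\in\Sch_1$ if and only if both $f\in B^1_{1,1}(\R)$ and $[V]<\infty$. For $d=2,3$ the condition $[V]<\infty$ can be replaced here by $V\in L^1(\R^d)$.
\end{enumerate}
\end{theorem}

\subsection{Examples and limitations}

\emph{Decay of $V$ is not needed.} For $V(x)=\sin(|x|^\beta)$ with $\beta>1$, two integrations by parts give $\norm{\theta_nV}_{H^{-2}}=O(|n|^{2-2\beta})$. Hence $[V]<\infty$ if $\beta>1+d/2$.

\emph{For $d\geq4$, the condition $V\in L^1\cap L^\infty$ is not sufficient.} Let $\theta=1$ on the ball $B(0,1/4)$ and let $V=\sum_n\1_{B(n,r_n)}$ with $r_n<1/4$. We have
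$$
r^{-2d}\norm{\1_{B(0,r)}}_{H^{-2}}^2\geq c\int_{|\xi|<1/r}(1+|\xi|^2)^{-2}\,d\xi\to\infty\qquad\text{as } r\to0.
$$
So the radii can be chosen with $\sum r_n^d<\infty$ and $[V]=\infty$. A related example for heat semigroups appears in \cite{DSSC}.

\emph{For $d\leq2$, the threshold has to be excluded.} The operator $-\Delta-2^{-j}\1_{B(0,1)}$ has a negative eigenvalue $-e_j$. Let $V\in L^1\cap L^\infty$ consist of $j$ copies of the $j$th well for every $j$, placed so far apart that $H$ has at least $j$ eigenvalues in $(-2e_j,-e_j/2)$. Take $\varphi\in C_0^\infty(-3,0)$ equal to $1$ on $[-2,-1/2]$. The functions $f_j=\varphi(\cdot/e_j)$ are bounded in $B^1_{1,1}$, while $\norm{D(f_j)}_{\Sch_1}\geq j$. By the closed graph theorem, $D(f)\notin\Sch_1$ for some $f\in B^1_{1,1}$ supported in $[-3,0]$.

\emph{The assumptions $S(\lambda_0)\neq1$ in Theorem~\ref{converse} and $d\geq2$ in Theorem~\ref{signed}} cannot be dropped. In Subsection~\ref{sec:example} we exhibit a square barrier and a function $f$ with a jump for which $D(f)\in\Sch_1$.

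Two questions are not settled here. We do not describe all admissible $f$ near an energy where $S(\lambda)=1$, and we do not know whether the short range assumption can be removed from Theorem~\ref{signed}(ii).

\subsection{Key ideas of the proof}

As in \cite{FP1}, Dynkin's description of $B^1_{1,1}$ reduces the upper bound to an estimate of order $|\im\zeta|^{-1}$ for the trace norm of a resolvent difference. A perturbation of finite rank always satisfies such an estimate, whatever eigenvalues or resonances it creates. It is therefore enough to make the perturbation small after removing a finite rank part, and this involves only the \emph{free} resolvent. The device is in the spirit of the bounds of Sobolev and Yafaev \cite{SY,So} for the scattering cross-section and the spectral shift function.

To bound the rank linearly in $[V]$, we write the singular part of the free resolvent as a sum of triangular truncations of trace class operators and apply Matsaev's theorem. The quantity $[V]$ itself comes from a commutator identity. This identity shows that the action of $A-A_0$ on a single wave packet controls its local action on all smooth functions. The resulting criterion is an analogue of the Birman--Solomyak $\ell^1(L^2)$ criterion \cite[Chapter 4]{Si}.

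For the converse we use the link with Hankel operators found in \cite{Pe1} and exploited in \cite{FP2}. In a spectral representation, $D(f)$ has the kernel $\frac{f(\lambda)-f(\mu)}{\lambda-\mu}\,t(\lambda,\mu)$, where $t(\lambda,\lambda)$ is a multiple of $S(\lambda)-1$. Our observation is that a suitable matrix element of $t$ is locally an \emph{invertible} Schur multiplier.

\subsection{Notation}

We write $R_0(z)=(H_0-z)^{-1}$ and $K=A-A_0$. The space $\cX=L^1(\R^d)\cap L^2(\R^d)$ carries the sum of the two norms. Inner products are linear in the first argument, the Fourier transform is unitary, and $s_k(\cdot)$ are the singular values. For a projection $P$ we put $P^\perp=1-P$.

\section{Besov classes and operator theoretic tools}

\subsection{Besov classes}

Let $\Delta_tf=f(\cdot+t)-f$. The class $B^{1/p}_{p,p}(\R)$, $1\leq p<\infty$, consists of all $f\in L^p(\R)$ with $\int\norm{\Delta_t^2f}_{L^p}^p\,t^{-2}dt<\infty$. On functions supported in a fixed compact set, multiplication by smooth functions and smooth changes of variable are bounded operations in this class. Elements of $B^1_{1,1}$ are identified with their absolutely continuous representatives. See \cite{Tr} for these facts. We use two classical theorems.

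\begin{theorem}[Dynkin \cite{Dy}; see also {\cite[Section 2.1]{FP1}}]\label{dynkin}
Let $\Sigma\subset\R$ be compact and let $U\subset\C$ be a neighbourhood of $\Sigma$. Every $F\in B^1_{1,1}(\R)$ supported in $\Sigma$ can be written as
$$
F(s)=\int_U\frac{\omega(\zeta)}{s-\zeta}\,d^2\zeta,\qquad\text{where}\quad
\int_U\frac{|\omega(\zeta)|}{|\im\zeta|}\,d^2\zeta\leq C(\Sigma,U)\norm{F}_{B^1_{1,1}}.
$$
\end{theorem}

Let $\cC$ be the operator in $L^2(\R)$ with the kernel ${\rm p.v.}\,(\lambda-\mu)^{-1}$.

\begin{theorem}[Peller {\cite[Chapter 6]{Pe2}}]\label{peller}
Let $1\leq p<\infty$ and let $g\in L^\infty(\R)$ have compact support. Then $[g,\cC]\in\Sch_p$ if and only if $g\in B^{1/p}_{p,p}(\R)$.
\end{theorem}

\subsection{Triangular truncation and finite rank corrections}

\begin{theorem}[Matsaev; see {\cite[Chapter III]{GK}}, \cite{Ra}]\label{matsaev}
Let $B$ be a trace class operator in $L^2(\R^d)$ with the kernel $B(x,y)$, and let $1\leq\nu\leq d$. The operators with the kernels $\1_{\{\pm(x_\nu-y_\nu)>0\}}B(x,y)$ have singular values $s_k\leq C\norm{B}_{\Sch_1}/k$, with an absolute constant $C$.
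\end{theorem}

The next lemma replaces the limiting absorption principle for $H$.

\begin{lemma}\label{abstract}
Let $B_0$ and $B=B_0+\Gamma^*J\Gamma$ be bounded self-adjoint operators, where $\Gamma$ is Hilbert--Schmidt, $J=J^*$ and $\norm{J}\leq1$. Let $\im\zeta\neq0$, and let $N$ be the number of singular values of $T=\Gamma(B_0-\zeta)^{-1}\Gamma^*$ exceeding $1/2$. Then
$$
|\im\zeta|\,\norm{(B-\zeta)^{-1}-(B_0-\zeta)^{-1}}_{\Sch_1}\leq4N+2\norm{\im T}_{\Sch_1}.
$$
\end{lemma}

\begin{proof}
Choose an orthogonal projection $\Pi$ of corank $N$ with $\norm{T\Pi}\leq1/2$. Put $J'=\Pi J\Pi$ and $B'=B_0+\Gamma^*J'\Gamma$. The operator $(B-\zeta)^{-1}-(B'-\zeta)^{-1}$ has rank at most $2N$ and norm at most $2/|\im\zeta|$. Further,
$$
(B'-\zeta)^{-1}-(B_0-\zeta)^{-1}=-(B_0-\zeta)^{-1}\Gamma^*J'(1+TJ')^{-1}\Gamma(B_0-\zeta)^{-1}.
$$
Here $\norm{J'(1+TJ')^{-1}}\leq2$, and the squared Hilbert--Schmidt norms of $\Gamma(B_0-\zeta)^{-1}$ and $(B_0-\zeta)^{-1}\Gamma^*$ both equal $\norm{\im T}_{\Sch_1}/|\im\zeta|$.
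\end{proof}

\section{Proof of Theorem~\ref{main} and Proposition~\ref{explicit}}

In this section constants depend only on $d,a,b,\theta$ and on the sets and cutoff functions involved. They do not otherwise depend on $V$.

\subsection{Preliminary bounds}

Let $q[u,w]=\int(\nabla u\cdot\nabla\bar w+(V+E)u\bar w)\,dx$. By \eqref{form},
\begin{equation}\label{coercive}
q[u,u]\geq(1-a)\norm{\nabla u}_{L^2}^2+\norm{u}_{L^2}^2,\qquad\int|V||u|^2\,dx\leq Cq[u,u].
\end{equation}
In particular, $A$ is bounded from $H^{-1}$ to $H^1$, and $A\leq(1-a)^{-1}(H_0+1)^{-1}$.

Let $\psi\in C^\infty(\R^d)$. We say that $v\in L^2$ is a \emph{solution with source $V\psi$} if $\eta v\in\cQ$ for all $\eta\in C_0^\infty$ and $q[v,w]=\int V\psi\bar w\,dx$ for all compactly supported $w\in\cQ$. Two examples follow directly from the definitions:
\begin{enumerate}
\item[(a)] $\psi\in C_0^\infty$ and $v=A(V\psi)$;
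\item[(b)] $\psi=A_0\varphi$ and $v=-K\varphi$, where $\varphi\in L^2$ has a compactly supported Fourier transform.
\end{enumerate}
Put $Q_n=n+(-\pi,\pi)^d$.

\begin{lemma}\label{commutator}
Let $v$ be a solution with source $V\psi$ and let $\eta\in C_0^\infty(\R^d)$. Then
\begin{equation}\label{identity}
A(V\psi\eta)=\eta v+A\bigl(2\dv(v\nabla\eta)-v\Delta\eta\bigr).
\end{equation}
If $\supp\eta\subset Q_n$, then
\begin{equation}\label{local}
\norm{A(V\psi\eta)}_{\cX}\leq C\norm{\eta}_{C^2}\norm{v}_{L^2(\supp\eta)}.
\end{equation}
\end{lemma}

\begin{proof}
For $w\in\cQ$, an integration by parts gives
$$
q[\eta v,w]-q[v,\bar\eta w]=\int\bigl(2v\nabla\eta\cdot\nabla\bar w+v\bar w\Delta\eta\bigr)\,dx,
$$
which is \eqref{identity}. The term $\eta v$ clearly satisfies \eqref{local}. Denote the last term in \eqref{identity} by $u$. We estimate it by Agmon's method, testing its equation with $e^{2\rho}u$, where $\rho=\frac12\min\{|x-n|,m\}$ and $m>0$. By \eqref{coercive},
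$$
c\norm{e^\rho u}_{H^1}^2\leq q[e^\rho u,e^\rho u]-\norm{|\nabla\rho|e^\rho u}_{L^2}^2=\re q[u,e^{2\rho}u].
$$
Since $e^\rho\leq C$ on $Q_n$, the right side is at most $C\norm{\eta}_{C^2}\norm{v}_{L^2(\supp\eta)}\norm{e^\rho u}_{H^1}$. Letting $m\to\infty$ we obtain a bound on $\norm{e^{|x-n|/2}u}_{L^2}$, and hence on $\norm{u}_\cX$.
\end{proof}

\begin{lemma}\label{lower}
Let $\chi\in C_0^\infty(\R)$ not vanish identically on $(0,\infty)$. Then
$$
[V]\leq C\norm{K\chi(H_0)}_{\Sch_1}.
$$
\end{lemma}

\begin{proof}
Choose $\psi\neq0$ with $0\leq\hat\psi\in C_0^\infty$ supported in a small ball on which $\chi(|\xi|^2)\neq0$. If the ball is small enough, $\psi$ has no zeros in $[-1,1]^d$. We have $\psi=A_0\chi(H_0)\varphi$ with a Schwartz function $\varphi$. Let $\psi_n,\varphi_n$ be the translates by $n\in\Z^d$. By (b) and \eqref{local} with $\eta=\theta_n/\psi_n$,
$$
\norm{A(V\theta_n)}_{L^2}\leq C\norm{K\chi(H_0)\varphi_n}_{L^2(Q_n)}=C\ip{K\chi(H_0)\varphi_n,g_n}
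$$
for some unit vector $g_n\in L^2(Q_n)$. For all $u\in L^2$ we have
$$
\sum_n|\ip{u,\varphi_n}|^2+\sum_n|\ip{u,g_n}|^2\leq C\norm{u}_{L^2}^2.
$$
It remains to sum over $n$, using the Schmidt expansion of $K\chi(H_0)$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{nuclear}
Let $[V]<\infty$, let $\chi\in C_0^\infty(\R)$ be real, and put $\Theta=1-\chi(H_0)$. There are $h_j\in\cX$ and $\eps_j=\pm1$ such that
$$
K-\Theta K\Theta=\sum_j\eps_j\ip{\cdot,h_j}h_j,\qquad\sum_j\norm{h_j}_\cX^2\leq C[V].
$$
\end{lemma}

\begin{proof}
Let $\varphi\in L^2$, $\psi=A_0\chi(H_0)\varphi$ and $v=-K\chi(H_0)\varphi$. Apply \eqref{identity} with $\eta=\sum_{|n|\leq m}\theta_n$. These functions are bounded in $C^2$ and equal $1$ on balls which exhaust $\R^d$. Letting $m\to\infty$ we get $v=\sum_nA(V\theta_n\psi)$ in $L^2$.

Take a real $\tilde\theta\in C_0^\infty(Q_0)$ equal to $1$ on $[-1,1]^d$, and put
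$$
e_{n,k}(x)=(2\pi)^{-d/2}\tilde\theta(x-n)e^{ik\cdot x},\qquad k\in\Z^d.
$$
Expanding $\tilde\theta(\cdot-n)\psi$ in a Fourier series on $Q_n$, we find $\theta_n\psi=\sum_k\ip{\psi,e_{n,k}}\theta_ne_{n,k}$. The partial sums are $\theta_n$ times a uniformly convergent sequence, so by \eqref{coercive} the series multiplied by $V$ converges in $\cQ^*$. Therefore
$$
K\chi(H_0)=-\sum_{n,k}\ip{\cdot,g_{n,k}}u_{n,k},\qquad g_{n,k}=A_0\chi(H_0)e_{n,k},\quad u_{n,k}=A(V\theta_ne_{n,k}).
$$
By (a) and \eqref{local},
$$
\norm{u_{n,k}}_\cX\leq C(1+|k|)^2\norm{A(V\theta_n)}_{L^2}.
$$
Since $A_0\chi(H_0)$ is a convolution with a Schwartz function, integration by parts gives $\norm{g_{n,k}}_\cX\leq C(1+|k|)^{-d-3}$. Hence $\sum_{n,k}\norm{g_{n,k}}_\cX\norm{u_{n,k}}_\cX\leq C[V]$.

Now $K-\Theta K\Theta=K\chi(H_0)+(\Theta K\chi(H_0))^*$, and $\Theta$ is bounded in $\cX$. It follows that
$$
K-\Theta K\Theta=\sum_j\ip{\cdot,g_j}u_j,\qquad\sum_j\norm{g_j}_\cX\norm{u_j}_\cX\leq C[V].
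$$
We may rescale so that $\norm{g_j}_\cX=\norm{u_j}_\cX$. As the operator is self-adjoint, we may replace each term by its real part, which equals $\ip{\cdot,h_+}h_+-\ip{\cdot,h_-}h_-$ with $h_\pm=(g_j\pm u_j)/2$.
\end{proof}

The last ingredient concerns only the free resolvent. It is proved in Subsection~\ref{sec:weak}.

\begin{lemma}\label{weak}
Let $h_j\in\cX$ with $\sigma=\sum_j\norm{h_j}_\cX^2<\infty$, and define $\Gamma:L^2\to\ell^2$ by $\Gamma u=(\ip{u,h_j})_j$. Let $z\in\C\setminus\R$ range over a bounded set, which for $d\leq2$ is separated from $0$. Then
$$
s_k(\Gamma R_0(z)\Gamma^*)\leq C\sigma/k,\qquad k\geq1.
$$
\end{lemma}

Applying the lemma to two vectors of equal norm, we obtain in particular
\begin{equation}\label{scalar}
|\ip{R_0(z)h,h'}|\leq C\norm{h}_\cX\norm{h'}_\cX.
\end{equation}

\subsection{Proof of Theorem~\ref{main} and Proposition~\ref{explicit}}\label{sec:proof}

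\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: necessity.} Put $r(\lambda)=(\lambda+E)^{-1}$. For $\chi\in C_0^\infty(0,\infty)$ we have
$$
K\chi(H_0)=D(r\chi)-AD(\chi).
$$
By Lemma~\ref{lower}, this proves (iii)$\Rightarrow$(i) and the lower bound in \eqref{twosided}. The implication (ii)$\Rightarrow$(iii) is trivial. If $f$ is as in \eqref{riesz}, then every $g\in C_0^\infty(0,\mu)$ can be written as $\Phi\circ f$ with $\Phi\in C_0^\infty(\R)$. Thus $D(g)=\Phi(f(H))-\Phi(f(H_0))$ is trace class whenever $D(f)$ is. So (iv), for a single function, implies (iii).

\emph{Step 2: removal of high frequencies.} Let $[V]<\infty$ and $\supp f\subset\Lambda$. The spectra of $H$ and $H_0$ lie in $[-b,\infty)$, so after multiplying $f$ by a fixed cutoff we may assume that it vanishes on $(-\infty,-b-\frac12]$. Put $F(s)=f(s^{-1}-E)$ for $s>0$ and $F(s)=0$ otherwise. Then
$$
D(f)=F(A)-F(A_0),\qquad\norm{F}_{B^1_{1,1}}\leq C\norm{f}_{B^1_{1,1}},
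$$
and $F$ is supported in a fixed compact set $\Sigma\subset(0,\infty)$. If $d\leq2$, then $1/E\notin\Sigma$. Choose $\eps>0$ and a compact neighbourhood $U\subset\{\re\zeta\geq2\eps\}$ of $\Sigma$, with $1/E\notin U$ if $d\leq2$.

Let $L>0$ satisfy $2(1-a)^{-1}(L+1)^{-1}\leq\eps$. Take $\chi\in C_0^\infty(\R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[0,L]$, and set
$$
P=\1_{[0,L]}(H_0),\qquad\Theta=1-\chi(H_0),\qquad A_1=A_0+\Theta K\Theta.
$$
Since $\Theta P=0$, the operator $A_1$ commutes with $P$ and equals $A_0$ on $\Ran P$. Both $A$ and $A_0$ lie between $0$ and $(1-a)^{-1}(H_0+1)^{-1}$, so
\begin{equation}\label{tail}
\norm{\Theta K\Theta}\leq(1-a)^{-1}(L+1)^{-1},\qquad\norm{A_0P^\perp}\leq\eps,\qquad\norm{A_1P^\perp}\leq\eps.
\end{equation}
Hence $F(A_1)=F(A_0)$ and $D(f)=F(A)-F(A_1)$. By Lemma~\ref{nuclear},
\begin{equation}\label{factor}
A=A_1+\Gamma^*J\Gamma,\qquad J={\rm diag}(\eps_j),
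\end{equation}
with $\Gamma$ as in Lemma~\ref{weak} and $\norm{\Gamma}_{\Sch_2}^2\leq\sigma\leq C[V]$.

\emph{Step 3: the upper bound.} Let $\zeta\in U\setminus\R$ and $z=\zeta^{-1}-E$. Then
\begin{equation}\label{change}
(A_0-\zeta)^{-1}=-\zeta^{-1}-\zeta^{-2}R_0(z),
\end{equation}
and $\norm{(A_1-\zeta)^{-1}-(A_0-\zeta)^{-1}}\leq2/\eps$ by \eqref{tail}. Thus $(A_1-\zeta)^{-1}+\zeta^{-2}R_0(z)$ is uniformly bounded. By Lemma~\ref{weak}, the operator $T=\Gamma(A_1-\zeta)^{-1}\Gamma^*$ satisfies $s_k(T)\leq C\sigma/k$. So at most $2C\sigma$ of its singular values exceed $1/2$. Moreover, $\im T$ is semi-definite, and \eqref{scalar} gives
$$
\norm{\im T}_{\Sch_1}\leq\sum_j|\ip{(A_1-\zeta)^{-1}h_j,h_j}|\leq C\sigma.
$$
Lemma~\ref{abstract} now yields
$$
\norm{(A-\zeta)^{-1}-(A_1-\zeta)^{-1}}_{\Sch_1}\leq C[V]\,|\im\zeta|^{-1},\qquad\zeta\in U\setminus\R.
$$
Integrating against the function $\omega$ of Theorem~\ref{dynkin}, we obtain $\norm{D(f)}_{\Sch_1}\leq C[V]\norm{f}_{B^1_{1,1}}$. This proves the upper bound in \eqref{twosided} and (i)$\Rightarrow$(ii).

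\emph{Step 4: {\rm(i)}$\Rightarrow${\rm(iv)}.} Step 2 did not use the exclusion of the threshold. For $f\in C_0^\infty(\R)$ it gives $D(f)=F(A)-F(A_1)$ with $F\in C_0^\infty(\R)$ and $A-A_1\in\Sch_1$. Hence $D(f)\in\Sch_1$. On $[-b,\infty)$, each function \eqref{riesz} is the sum of such an $f$ and an element of $B^1_{1,1}$ with compact support in $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{explicit}]
(i) Write $V=GJG$ with $G=|V|^{1/2}$ and $J=\pm1$. For $d\leq3$ we have $\norm{GA_0}_{\Sch_2}^2\leq C\norm{V}_{L^1}$ and $\Ran A_0\subset H^1\cap L^\infty\subset\cQ$. By \eqref{coercive}, $\norm{GAG}\leq C$. The resolvent identity gives
$$
K=-(GA)^*JGA_0,\qquad GA=(1-GAGJ)GA_0.
$$
Thus $\norm{K}_{\Sch_1}\leq C\norm{V}_{L^1}$, and Lemma~\ref{lower} applies.

(ii) This follows from \eqref{coercive} and the embedding $H^1\subset L^{2d/(d-2)}$.

(iii) The norm $\norm{A(\theta_nV)}_{L^2}$ is the supremum of $|\int\theta_nV\bar u\,dx|$ over all $u\in\Dom H$ with $\norm{(H+E)u}_{L^2}\leq1$. By the closed graph theorem, $\norm{(H+E)u}_{L^2}$ is equivalent to $\norm{u}_{H^2}$.
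\end{proof}

\subsection{Proof of Lemma~\ref{weak}}\label{sec:weak}

Put $\lambda=|z|$. For $\nu=1,\dots,d$, let $\xi'$ denote the $d-1$ coordinates of $\xi$ other than $\xi_\nu$, and set
$$
m_\nu(\xi')=(1-|\xi'|^2/\lambda)_+=\bigl(\xi_\nu^2/\lambda+1-|\xi|^2/\lambda\bigr)_+.
$$
(For $d=1$ this means $m_1=1$.) We decompose the symbol of $R_0(z)$ as
\begin{equation}\label{split}
\frac1{|\xi|^2-z}=m(\xi)+\sum_{\nu=1}^d\frac{m_\nu(\xi')}{|\xi|^2-z},\qquad m(\xi)=\frac{1-\sum_\nu m_\nu}{|\xi|^2-z}.
\end{equation}
It suffices to prove the bound for each of the $d+1$ terms.

We have $0\leq m_\nu\leq1$ and $|m_\nu-\xi_\nu^2/\lambda|\leq|1-|\xi|^2/\lambda|$. Therefore
$$
\Bigl|1-\sum_\nu m_\nu\Bigr|\leq(d+1)\min\bigl\{1,|1-|\xi|^2/\lambda|\bigr\}.
$$
Since $||\xi|^2-z|\geq||\xi|^2-\lambda|$, it follows that $|m(\xi)|\leq C(|\xi|^2+\lambda)^{-1}$. Under our assumptions on $z$, this function is uniformly integrable over the unit ball and uniformly bounded outside it. Hence
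$$
\norm{\Gamma m(-i\nabla)\Gamma^*}_{\Sch_1}\leq\sum_j\int|m||\hat h_j|^2\,d\xi\leq C\sigma.
$$

Now fix $\nu$ and let $\kappa=\kappa(\xi')$ be the square root of $z-|\xi'|^2$ with $\im\kappa>0$. The $\nu$th term in \eqref{split} is the symbol of the convolution with
$$
k(x)=(2\pi)^{1-d}\int\frac{i\,m_\nu(\xi')}{2\kappa}\,e^{i\kappa|x_\nu|+i\xi'\cdot x'}\,d\xi'.
$$
On the support of $m_\nu$ we have $|\kappa|^2\geq\lambda m_\nu$, so $\int|m_\nu/\kappa|\,d\xi'\leq C\lambda^{d/2-1}\leq C$. By the Poisson formula,
$$
e^{i\kappa s}=\frac1\pi\int_\R e^{its}\frac{\im\kappa}{|t-\kappa|^2}\,dt,\qquad s>0.
$$
Thus on each of the half-spaces $\pm x_\nu>0$ we have $k(x)=\int e^{i\xi\cdot x}d\mu_\pm(\xi)$, where $\mu_\pm$ are complex measures on $\R^d$ of total variation at most $C$.

Let $w=(\sum_j\norm{h_j}_{L^1}|h_j|)^{1/2}$, so that $\norm{w}_{L^2}^2\leq\sigma$. The kernels
$$
w(x)\int e^{i\xi\cdot(x-y)}d\mu_\pm(\xi)\,w(y)
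$$
are superpositions of kernels of rank one, and they define operators of trace norm at most $C\sigma$. The operator $B$ with the kernel $w(x)k(x-y)w(y)$ is the sum of their triangular truncations. By Theorem~\ref{matsaev}, $s_l(B)\leq C\sigma/l$ for all $l\geq1$.

Finally, define $\Gamma_1u=(\ip{u,h_j/w})_j$, with $h_j/w=0$ where $w=0$. The Cauchy--Schwarz inequality gives
$$
\norm{\Gamma_1u}_{\ell^2}^2\leq\sum_j\norm{h_j}_{L^1}\int\frac{|h_j|}{w^2}|u|^2\,dx\leq\norm{u}_{L^2}^2.
$$
Comparing matrix elements, we see that the contribution of the $\nu$th term to $\Gamma R_0(z)\Gamma^*$ is $\Gamma_1B\Gamma_1^*$. This proves the lemma. \qed

\section{Proof of Theorems~\ref{converse} and~\ref{signed}}

\subsection{A spectral representation}

We treat two situations together. In both, $\sH=\sH_0+GJG$ in the sense of forms, and $\delta$ is an open interval.
\begin{enumerate}
\item[(I)] $V$ is short range, $(\sH_0,\sH)=(H_0,H)$, $G=|V|^{1/2}$ and $\delta=(0,\infty)$. Here $J=\pm1$ is the sign of $V$, taken to be constant if $V$ has one sign.
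\item[(II)] $V$ has one sign, $[V]<\infty$, $(\sH_0,\sH)=(A_0,A)$, $G=|K|^{1/2}$ and $\delta=(0,1/E)$. Here $K$ is semi-definite, and the constant $J=\pm1$ is its sign.
\end{enumerate}
For $\im z>0$ put $T(z)=G(\sH_0-z)^{-1}G$ and $Y(z)=(1+JT(z))^{-1}$.

In case (I) we use the following known facts. The operators $T(z)$ are compact. Both $T$ and $Y$ extend norm continuously to $\delta$, and $\im T(\lambda)=\pi Z(\lambda)^*Z(\lambda)$, where
$$
(Z(\lambda)g)(\omega)=2^{-1/2}\lambda^{(d-2)/4}\,\widehat{Gg}(\sqrt\lambda\,\omega)
$$
is a norm continuous family of operators from $L^2(\R^d)$ to $\hh=L^2(\mathbb S^{d-1})$. The scattering matrix is given by
\begin{equation}\label{smatrix}
S(\lambda)=1-2\pi iZ(\lambda)Y(\lambda)JZ(\lambda)^*.
\end{equation}
See \cite[Chapters 5, 6]{Ya2} for $d=1$ and for pointwise bounds. For $V\in L^q$, $d\geq2$, see \cite[Sections 4, 7]{FS}, which builds on \cite{IS,KT}.

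\begin{lemma}\label{caseII}
In case {\rm(II)}, the operators $T(z)$ are compact and extend norm continuously to $\delta$. If $d\geq2$ and $V\not\equiv0$, then $\im T(s)$ has infinite rank for every $s\in\delta$.
\end{lemma}

\begin{proof}
We use the notation of Subsection~\ref{sec:proof}, with $L$ arbitrarily large. By \eqref{tail} and \eqref{factor}, $K$ is a norm limit of trace class operators, so $G$ is compact. Since $PKP=P\Gamma^*{\rm diag}(\eps_j)\Gamma P$, we have $\norm{GPu}\leq\norm{\Gamma Pu}$ for all $u$. Thus $GP=B\Gamma P$ with a contraction $B$. Consequently $T(\zeta)-B\Gamma(A_0-\zeta)^{-1}\Gamma^*B^*$ is analytic for $\re\zeta>(L+E)^{-1}$.

For $h,h'\in C_0^\infty$, the function $\ip{R_0(z)h,h'}$ is continuous up to $(0,\infty)$ from either half-plane. By \eqref{scalar} and density, the same holds for $h,h'\in\cX$. By \eqref{scalar} and dominated convergence, $\Gamma R_0(z)\Gamma^*$ is continuous up to $(0,\infty)$ in $\Sch_2$. In view of \eqref{change}, this proves the first claim.

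Let $\lambda=s^{-1}-E$. Take a compactly supported $u\in\Dom H$ and put $g=(H+E)u$. Then $Vu\in L^1$ and $h=Kg=-A_0(Vu)\in\cX$. Hence
$$
\im\ip{T(s)Gg,Gg}=\im\ip{(A_0-s-i0)^{-1}h,h}=c\int_{\mathbb S^{d-1}}|\widehat{Vu}(\sqrt\lambda\,\omega)|^2\,d\omega
$$
with $c=c(\lambda)>0$. It suffices to show that the functions $\widehat{Vu}(\sqrt\lambda\,\cdot)$ are dense in $L^2(\mathbb S^{d-1})$. Suppose that $\ba\neq0$ is orthogonal to all of them, and put
$$
\psi(x)=\int_{\mathbb S^{d-1}}e^{i\sqrt\lambda\,\omega\cdot x}\ba(\omega)\,d\omega.
$$
Then $\int Vu\bar\psi\,dx=0$ for all such $u$. We may take $u=\eta A\varphi$ with real $\eta\in C_0^\infty$ and $\varphi\in L^2$. This gives $A(V\eta\psi)=0$, so $V\psi=0$ almost everywhere. That is impossible, because $\psi$ is real analytic and $\psi\not\equiv0$.
\end{proof}

In case (II) we set $\hh=L^2(\R^d)$ and $Z=(\pi^{-1}\im T)^{1/2}$. By the analytic Fredholm alternative with boundary values \cite[Section 1.8]{Ya1}, $Y$ extends continuously to $\delta\setminus\cN$, where $\cN$ is relatively closed and has measure zero. In case (I) we put $\cN=\emptyset$.

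Let $I\subset\delta$ be a compact interval, and let $M$ be multiplication by $\lambda$ in $L^2(I;\hh)$ or in $L^2(I)$. We have $G(\sH-z)^{-1}G=TY$ and $\im(TY)=Y^*(\im T)Y$. By Stone's formula, the assignment
$$
\varphi(\sH)Gg\mapsto\varphi(\lambda)Z(\lambda)Y(\lambda)g,
$$
where $\varphi$ is a bounded Borel function vanishing outside $I\setminus\cN$, extends to an isometry on the closed span of these vectors. This span reduces $\sH$. Extending by zero, we obtain a contraction $\cF:L^2(\R^d)\to L^2(I;\hh)$ which intertwines $\sH$ and $M$. Define $\cF_0$ in the same way for $\sH_0$, with $Y$ replaced by $1$.

The operator $W=[M,\cF\cF_0^*]=(\cF G)J(\cF_0G)^*$ has the kernel
$$
t(\lambda,\mu)=Z(\lambda)Y(\lambda)JZ(\mu)^*.
$$
For a bounded Borel function $f$ put
$$
X=\cF\bigl(f(\sH)-f(\sH_0)\bigr)\cF_0^*=[f(M),\cF\cF_0^*].
$$
Then
\begin{equation}\label{kernel}
[M,X]=[f(M),W]\quad\text{has the kernel}\quad(f(\lambda)-f(\mu))\,t(\lambda,\mu).
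\end{equation}

\begin{lemma}\label{schur}
Let $1\leq p<\infty$, $f(\sH)-f(\sH_0)\in\Sch_p$ and $\lambda_0\in\delta$. Let $\hh_0\subset\hh$ be finite dimensional. Suppose that $\ba(\lambda)\in\hh_0$ and $\bb(\lambda)\in\hh$ are measurable functions, defined almost everywhere near $\lambda_0$, such that $\ba$, $\bb$ and $\beta=Y^*Z^*\bb$ are bounded and
$$
\ip{JZ(\lambda)^*\ba(\lambda),\beta(\lambda)}=1.
$$
Then $\eta f\in B^{1/p}_{p,p}(\R)$ for all $\eta\in C_0^\infty$ supported sufficiently close to $\lambda_0$.
\end{lemma}

\begin{proof}
Let $I$ be a short interval centred at $\lambda_0$, and let $(e_k)$ be an orthonormal basis of $\hh_0$. Define $X_0\in\Sch_p(L^2(I))$ by
$$
(X_0\varphi)(\lambda)=\sum_k\ip{\ba(\lambda),e_k}\,\ip{X(\varphi e_k)(\lambda),\bb(\lambda)}.
$$
By \eqref{kernel}, $[M,X_0]$ has the kernel $(f(\lambda)-f(\mu))(1+\tau(\lambda,\mu))$, where
$$
\tau(\lambda,\mu)=\ip{J(Z(\mu)-Z(\lambda_0))^*\ba(\lambda),\beta(\lambda)}-\ip{J(Z(\lambda)-Z(\lambda_0))^*\ba(\lambda),\beta(\lambda)}.
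$$
Expand $\ba(\lambda)$ in the basis $(e_k)$ in the first term. This shows that $\tau(\lambda,\mu)=\sum_j\gamma_j(\lambda)\alpha_j(\mu)$, with
$$
\sup_{\lambda\in I}\norm{(\gamma_j(\lambda))}_{\ell^2}\,\sup_{\mu\in I}\norm{(\alpha_j(\mu))}_{\ell^2}\leq1/2
$$
if $I$ is short enough, because $Z$ is continuous.

Consider the Schur multiplier $\cM B=\sum_j\gamma_j(M)B\alpha_j(M)$. By the Cauchy--Schwarz inequality it has norm at most $1/2$ on bounded operators and on $\Sch_1$. By interpolation the same is true on every $\Sch_p$. It commutes with $B\mapsto[M,B]$, and it multiplies Hilbert--Schmidt kernels by $\tau$. Therefore $X_1=\sum_{l\geq0}(-\cM)^lX_0$ belongs to $\Sch_p$, and $[M,X_1]$ has the kernel $f(\lambda)-f(\mu)$.

The bounded operator $X_2=\1_I[f,\cC]\1_I$ has the same commutator with $M$. So $X_1-X_2$ is invariant under conjugation by $e^{isM}$. As $s\to+\infty$, the conjugates of $X_1$ tend weakly to zero, because $X_1$ is compact. So do the conjugates of $X_2$, because those of $\cC$ tend strongly to a multiple of the identity. Hence $X_2=X_1\in\Sch_p$.

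Let $\eta\in C_0^\infty$ be supported in the interior of $I$. Then $[\eta,\cC]\in\Sch_1$, and so $B=\eta\,\cC\1_{\R\setminus I}=[\eta,\cC]\1_{\R\setminus I}\in\Sch_1$. Thus
$$
[\eta f,\cC]=\eta X_2+fB-Bf+[\eta,\cC]f\in\Sch_p,
$$
and Theorem~\ref{peller} applies.
\end{proof}

\subsection{Proof of Theorems~\ref{converse} and~\ref{signed}}

\begin{proof}[Proof of Theorem~\ref{converse}]
We are in case (I). By \eqref{smatrix}, there are $\ba_0,\bb\in\hh$ such that the continuous function $\ip{t(\lambda,\lambda)\ba_0,\bb}$ does not vanish at $\lambda_0$. Apply Lemma~\ref{schur} with $\ba(\lambda)=\ba_0/\ip{t(\lambda,\lambda)\ba_0,\bb}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{signed}]
The ``if'' statements follow from Theorem~\ref{main} and Proposition~\ref{explicit}(i). Assume that $D(f)\in\Sch_1$.

\emph{Step 1: $f\in B^1_{1,1}$.} For part (i) we work in case (II), with the function $s\mapsto f(s^{-1}-E)$ in place of $f$. For part (ii) we work in case (I). In both cases $J$ is a constant and $Z(\lambda_0)$ has infinite rank for every $\lambda_0\in\delta$. In case (II) this is Lemma~\ref{caseII}. In case (I) the operator $Z(\lambda_0)^*$ is injective, since for $\ba\neq0$ the function $Z(\lambda_0)^*\ba$ is $G$ times a non-zero real analytic function.

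Fix $\lambda_0\in\delta$. Choose an orthogonal projection $\Pi$ of finite corank $N$ with $\norm{T(\lambda)^*\Pi}\leq1/4$ for $\lambda$ near $\lambda_0$. Then choose a subspace $\hh_0\subset\hh$ of dimension $N+1$ and $c>0$ such that $\norm{Z(\lambda)^*\bb}\geq c\norm{\bb}$ for $\bb\in\hh_0$ and $\lambda$ near $\lambda_0$. By counting dimensions, there is a unit vector $\bb(\lambda)\in\hh_0$ for which
$$
\beta(\lambda)=(1+JT(\lambda)^*\Pi)^{-1}Z(\lambda)^*\bb(\lambda)
$$
satisfies $\Pi^\perp\beta(\lambda)=0$. This vector lies in the kernel of a matrix depending continuously on $\lambda$, so it can be chosen measurably.

We have $(1+JT^*)\beta=Z^*\bb$, that is, $\beta=Y^*Z^*\bb$ outside $\cN$. Moreover, $\norm{\beta-Z^*\bb}\leq\frac13\norm{Z^*\bb}$. Thus $\beta$ is bounded and $|\ip{Z^*\bb,\beta}|\geq\frac23c^2$, and Lemma~\ref{schur} applies with $\ba=\bb/\ip{JZ^*\bb,\beta}$. A partition of unity, followed in case (II) by a change of variable, gives $f\in B^1_{1,1}(\R)$. This proves (i). From now on we are in case (I).

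\emph{Step 2: $V\in L^1$.} Let $I\subset(0,\infty)$ be a compact interval containing $\supp f$. By \eqref{kernel}, the trace class operator $X$ has the kernel $\check f(\lambda,\mu)t(\lambda,\mu)$, where
$$
\check f(\lambda,\mu)=\frac{f(\lambda)-f(\mu)}{\lambda-\mu}.
$$
Divide $I$ into $2^l$ equal intervals $I_j$. For $\lambda\in I_j$, let $t_l(\lambda)$ be the mean of $\check ft$ over $I_j\times I_j$. Compressing $X$ to the mutually orthogonal subspaces $\1_{I_j}\hh$, we get
$$
\int_I\norm{t_l(\lambda)}_{\Sch_1}\,d\lambda\leq\norm{X}_{\Sch_1}.
$$
Since $\check f(\lambda,\mu)$ is the mean of $f'$ between $\mu$ and $\lambda$, for every constant $c$ we have
$$
\iint_{I_j\times I_j}|\check f-c|\,d\lambda\,d\mu\leq C|I_j|\int_{I_j}|f'-c|\,d\lambda.
$$
As $t$ is norm continuous, $t_l(\lambda)\to f'(\lambda)t(\lambda,\lambda)$ at all Lebesgue points of $f'$. Fatou's lemma and the lower semicontinuity of the trace norm give
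$$
\int_I|f'(\lambda)|\,\norm{t(\lambda,\lambda)}_{\Sch_1}\,d\lambda<\infty.
$$
Now $f$ is absolutely continuous and not constant, so $t(\lambda,\lambda)\in\Sch_1$ for some $\lambda$. Since $Y(\lambda)-1$ is compact, $\re Y(\lambda)\geq\frac12-B$ with $B\geq0$ of finite rank. Therefore
$$
\tfrac12ZZ^*\leq J\re t(\lambda,\lambda)+ZBZ^*,
$$
and $Z(\lambda)\in\Sch_2$. But $\norm{Z(\lambda)}_{\Sch_2}^2=c_d\lambda^{d/2-1}\int|V|\,dx$, so $V\in L^1$.

\emph{Step 3: $[V]<\infty$.} Put $P_I=\1_I(H)$. By Step 2,
$$
\norm{GP_I}_{\Sch_2}^2=\int_I\norm{Z(\lambda)Y(\lambda)}_{\Sch_2}^2\,d\lambda<\infty.
$$
Take $0\not\equiv\chi\in C_0^\infty$ supported in the set where $f\neq0$. Then
$$
P_IK\chi(H_0)=-A(GP_I)^*JGA_0\chi(H_0)
$$
is trace class, since $GP_I$ and $GA_0\chi(H_0)$ are Hilbert--Schmidt. Also
$$
P_I^\perp\chi(H_0)=-P_I^\perp D(f)\,(\chi/f)(H_0)\in\Sch_1,
$$
and hence $P_I^\perp K\chi(H_0)=AP_I^\perp\chi(H_0)-P_I^\perp\chi(H_0)A_0\in\Sch_1$. By Lemma~\ref{lower}, $[V]<\infty$.
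\end{proof}

\subsection{An energy with trivial scattering}\label{sec:example}

Let $d=1$ and $V=3\cdot\1_{[0,2\pi]}$. All solutions of $-u''+3u=4u$ and of $-u''=4u$ are $2\pi$-periodic, so $S(4)=1$. Let $f=\eta\1_{(4,\infty)}$, where $\eta\in C_0^\infty(3,5)$ and $\eta(4)=1$. We claim that $D(f)\in\Sch_1$, although $f$ has a jump.

Take $I=[2,6]$. The $2\times2$ matrix $t(\lambda,\mu)$ is smooth and vanishes at $(4,4)$. So $t=(\lambda-4)t_1+(\mu-4)t_2$ with smooth $t_1,t_2$. With $g=(\lambda-4)f\in B^1_{1,1}$ we have
$$
\check ft=(\check g-f(\mu))\,t_1+(\check g-f(\lambda))\,t_2.
$$
Smooth functions on $I\times I$ are Schur multipliers of $\Sch_1$. By Theorem~\ref{peller}, $\check ft$ is therefore the kernel of a trace class operator $X'$. By \eqref{kernel}, $X-X'$ commutes with $M$.

The derivative of $e^{isM}\cF\cF_0^*e^{-isM}$ is $ie^{isM}We^{-isM}$, and its matrix elements between functions in $C_0^\infty((2,6);\hh)$ are integrable in $s$. So $e^{isM}\cF\cF_0^*e^{-isM}$ has a weak limit as $s\to\infty$, and this limit commutes with $M$. Hence $e^{isM}Xe^{-isM}\to0$ weakly. As in the proof of Lemma~\ref{schur}, it follows that $X=X'\in\Sch_1$.

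The set $\Ran G$ generates the same reducing subspace for $H$ and for $H_0$, and $D(f)$ vanishes on its orthogonal complement. Thus $\1_I(H)D(f)\1_I(H_0)=\cF^*X\cF_0\in\Sch_1$. Finally, let $\chi\in C_0^\infty(2,6)$ equal $1$ on $\supp f$. The remaining parts of $D(f)$ are
$$
-\1_I(H)^\perp f(H_0)=\1_I(H)^\perp D(\chi)f(H_0),\qquad f(H)\1_I(H_0)^\perp=f(H)D(\chi)\1_I(H_0)^\perp,
$$
and both are trace class by Theorem~\ref{main}. This proves the claim.

\end{document}
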